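\documentclass[12pt]{amsart}
\usepackage{amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\cg{\mathcal C(G)}
\def\rec{\widetilde\chi}
\def\bG{\mathbf G}
\def\bH{\mathbf H}
\def\bT{\mathbf T}
\def\bP{\mathbf P}
\def\ff{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Euler characteristics and invariable generation]{Euler characteristics of coset posets and invariable generation of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~S.~Brown asked whether the coset poset of a finite group can have reduced Euler characteristic zero. We show that it cannot if every nonabelian composition factor has Lie rank one, or has Lie type in characteristic two and is not $\Omega^+_{2n}(2)$. We also treat chief factors of Lie type in odd characteristic under a congruence condition, and all sufficiently long chief factors. For an arbitrary finite group, we show that the equivariant Euler characteristic is nonzero, and that the group is generated invariably by a solvable subgroup and a cyclic subgroup.
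\end{abstract}

\maketitle

\section{Introduction}

The \emph{coset poset} $\cg$ of a finite group $G$ consists of the right cosets of the proper subgroups of $G$, ordered by inclusion. Let $\Delta\cg$ be its order complex. In \cite{Br}, Brown asked whether the reduced Euler characteristic $\rec(\Delta\cg)$ can be zero. A nonabelian chief factor of $G$ is a power $S^t$ of a simple group, and we call $t$ its \emph{length}. Our main result is as follows.

\begin{theorem}\label{main}
There are integers $t_0(S)$, one for each nonabelian finite simple group $S$, with the following property. Suppose that every nonabelian chief factor $S^t$ of the finite group $G$ satisfies at least one of these conditions:
\begin{enumerate}
\item[(a)] $S$ has Lie type in characteristic $p$, where $p\nmid(2t-1)(4t-1)$, and $S\not\cong\Omega^+_{2n}(2)$ for $n\geq3$;
\item[(b)] $S$ has Lie type and (twisted) rank one;
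\item[(c)] $t\geq t_0(S)$.
\end{enumerate}
Then $\rec(\Delta\cg)\neq0$.
\end{theorem}

We count the Tits group with the sporadic groups throughout. The divisibility condition in (a) always holds when $p=2$, so Brown's question is answered for a large class of groups that is closed under extensions.

\begin{corollary}
If every nonabelian composition factor of $G$ has Lie rank one, or has Lie type in characteristic two and is not $\Omega^+_{2n}(2)$, then $\rec(\Delta\cg)\neq0$.
\end{corollary}

Nonvanishing for solvable groups follows from work of Gasch\"utz \cite{Ga}. Patassini proved it for $L_2(q)$ and the Suzuki and small Ree groups in \cite{P1}, for classical groups without graph automorphisms in \cite{P2}, and for many alternating groups and some monolithic groups built from them in \cite{P3}. We borrow from him the idea of comparing the $p$-part of the contribution of the parabolic subgroups with that of all other subgroups. In place of estimates for the indices of maximal subgroups, we use the action of a $p$-group, in the spirit of Brown's divisibility theorems, and the geometry of the building. This allows arbitrary lengths, and the proof of Theorem~\ref{main} does not use the Classification.

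We do not settle Brown's question for all finite groups. The remaining cases are listed in Section~\ref{sec.final}. We do prove an equivariant version for all of them. Let $G$ act on $\cg$ by left multiplication.

\begin{theorem}\label{equi}
Every finite group $G$ contains an element $x$ whose fixed subposet satisfies $\rec(\Delta(\cg^x))\neq0$. Hence the even and odd parts of $\widetilde H_*(\Delta\cg;\mathbb Q)$ are not isomorphic as $G$-modules.
\end{theorem}

Brown's question asks whether one may take $x=1$. Shareshian and Woodroofe showed in \cite{SW} that $\Delta\cg$ is not contractible, and Guralnick, Shareshian and Woodroofe showed in \cite{GSW} that its reduced rational homology is nonzero. Theorem~\ref{equi} implies both results.

Subgroups $A$ and $B$ generate $G$ \emph{invariably} if every conjugate of $A$ generates $G$ together with every conjugate of $B$. By \cite[Theorem 1.1]{GSW}, a finite simple group is generated invariably by a Sylow subgroup and a cyclic subgroup. We obtain a counterpart for all finite groups.

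\begin{theorem}\label{inv}
Every finite group is generated invariably by a solvable subgroup and a cyclic subgroup.
\end{theorem}

Without the word ``invariably'', this follows from the theorem of Aschbacher and Guralnick \cite{AG} that every finite group is generated by two conjugate solvable subgroups.

Both Theorem~\ref{equi} and Theorem~\ref{inv} come from one statement about automorphisms, whose proof uses the Classification. Let $S$ be nonabelian simple, regarded as a subgroup of $\Aut(S)$, and let $p$ be a prime dividing $|S|$. Call $y\in\Aut(S)$ \emph{$p$-generating} if $S$ has no proper $y$-invariant subgroup of index prime to $p$.

\begin{proposition}\label{coset}
Every coset of $S$ in $\Aut(S)$ contains an element that is $p$-generating for some $p$.
\end{proposition}

If a power of $y$ is $p$-generating, then so is $y$. If $y\in S$ generates $S$ invariably with a Sylow $p$-subgroup, then a $y$-invariant subgroup of index prime to $p$ is normal in $S$, so $y$ is $p$-generating. Thus \cite[Theorem 1.1]{GSW} takes care of the trivial coset.

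We prove Proposition~\ref{coset} in Sections~\ref{sec.alt}, \ref{sec.spor} and \ref{sec.lie}, and deduce Theorems~\ref{equi} and \ref{inv} in Section~\ref{sec.all}. Theorem~\ref{main} is proved in Section~\ref{sec.main}, which uses from the earlier sections only Lemma~\ref{tits} and the formulas (\ref{euler}) and (\ref{factor}).

\section{Alternating groups}\label{sec.alt}

The groups $A_5\cong L_2(5)$ and $A_6\cong L_2(9)$ are covered by Section~\ref{sec.lie}. For $n\geq7$ we have $\Aut(A_n)=S_n$, so it suffices to prove the next lemma.

\begin{lemma}
If $n\geq7$, then some odd permutation is $p$-generating on $A_n$ for some $p$.
\end{lemma}

\begin{proof}
If $n$ is even, let $y$ be an $n$-cycle and use Bertrand's Postulate to choose a prime $p$ with $n/2<p<n-2$. If $n$ is odd, let $y=(1,2)(3,4,\ldots,n)$ and let $p$ divide $n$. Let $K\leq A_n$ be $y$-invariant of index prime to $p$. It is enough to show that $L=K\langle y\rangle$ contains $A_n$, since $K$ is then a nontrivial normal subgroup of $A_n$.

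For even $n$, the group $L$ is transitive and contains a $p$-cycle. It is primitive because $p>n/2$, and it contains $A_n$ by Jordan's theorem \cite[Theorem 3.3E]{DM}.

For odd $n$, all orbits of $K$ have size divisible by $p$, so $L$ is transitive. It contains $y^{n-2}=(1,2)$. The components of the graph formed by the transpositions in $L$ are blocks for $L$, and so have odd size. The component containing $\{1,2\}$ is $y$-invariant and has a third point, so it contains all $n$ points. Hence $L=S_n$.
\end{proof}

\section{Sporadic groups}\label{sec.spor}

Table~\ref{tab.spor} lists the sporadic groups $S$ with $\Aut(S)\neq S$. In each case $|\Aut(S):S|=2$. The table gives the order of an element $y\in\Aut(S)\setminus S$, a prime $p$, and the maximal subgroups of $S$ of index prime to $p$. These data are from \cite{Atlas} and \cite{Wi}.

None of the listed subgroups has an element of order $|y|/2$. So $y^2$ generates $S$ invariably with a Sylow $p$-subgroup, and both $y^2$ and $y$ are $p$-generating.

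\begin{table}[ht]
\caption{Outer $p$-generating automorphisms of sporadic groups}\label{tab.spor}
\begin{tabular}{rccl}
\toprule
$S$ & $|y|$ & $p$ & Maximal subgroups of index prime to $p$\\
\midrule
$M_{12}$ & 10 & 3 & $3^2{:}2S_4$\\
$M_{22}$ & 14 & 11 & $L_2(11)$\\
$J_2$ & 14 & 5 & $A_5\times D_{10}$, $5^2{:}D_{12}$\\
$J_3$ & 34 & 19 & $L_2(19)$\\
$HS$ & 30 & 11 & $M_{22}$, $M_{11}$\\
$McL$ & 22 & 5 & $U_3(5)$, $5^{1+2}{:}3{:}8$\\
$He$ & 14 & 17 & $Sp_4(4){:}2$\\
$Suz$ & 22 & 13 & $G_2(4)$, $L_3(3){:}2$, $L_2(25)$\\
$O'N$ & 38 & 31 & $L_2(31)$\\
$HN$ & 44 & 19 & $U_3(8){:}3$\\
$Fi_{22}$ & 42 & 13 & $\Omega_7(3)$, ${}^2F_4(2)'$\\
$Fi_{24}'$ & 46 & 29 & $29{:}14$\\
${}^2F_4(2)'$ & 20 & 13 & $L_3(3){:}2$, $L_2(25)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Groups of Lie type}\label{sec.lie}

Let $\bG$ be a simple algebraic group of adjoint type over $\overline{\ff}_p$, and let $F$ be a Steinberg endomorphism such that $S=O^{p'}(\bG^F)$ is simple. Standard facts about these groups can be found in \cite{GLS} and \cite{MT}.

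\begin{lemma}\label{tits}
If $K<S$ has index prime to $p$, then some proper parabolic subgroup of $S$ contains $K$ and is invariant under every automorphism that normalizes $K$.
\end{lemma}

\begin{proof}
By a lemma of Tits \cite[(1.6)]{Se}, $K$ lies in a proper parabolic subgroup. All parabolic subgroups containing $K$ contain the normalizer of a fixed Sylow $p$-subgroup of $K$, so their intersection is parabolic.
\end{proof}

It therefore suffices to find, in each coset of $S$, an automorphism that stabilizes no proper $F$-stable parabolic subgroup of $\bG$.

\subsection{An example: field automorphisms of $L_n(q)$}
Let $q=q_0^e$, let $\sigma$ raise coordinates to the power $q_0$, and let $z\in GL_n(q_0)$ be irreducible. Choose $u\in\ff_q[z]$ with $u\,\sigma(u)\cdots\sigma^{e-1}(u)=z$, so that $(u\sigma)^e=z$. A subspace of $\ff_q^n$ that is invariant under $u\sigma$ is invariant under $z$, hence under $u$, hence under $\sigma$. It is then defined over $\ff_{q_0}$, so it is zero or the whole space. The general proof follows this pattern.

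\subsection{Elliptic elements}
Let $\phi$ be the standard Frobenius map of $\bG$ and $\Gamma$ the group of standard graph automorphisms. Put $\mathcal A=\langle\phi\rangle\times\Gamma$, except that $\mathcal A=\langle\psi\rangle$ when $\bG$ has a special isogeny $\psi$ with $\psi^2=\phi$. We may assume that $F\in\mathcal A$. By \cite[Section 2.5]{GLS}, each coset of $S$ in $\Aut(S)$ has the form $Sg\sigma$, where $g\in\bG^F$ and $\sigma\in\mathcal A$ commutes with $F$.

Fix $\sigma$ and put $A=\langle F,\sigma\rangle$. Then $A=\langle\tau\rangle\times\langle\gamma\rangle$, where $\tau$ is a Steinberg endomorphism and $\gamma\in\Gamma$ has order $m\leq3$. When $m>1$ we take $\tau$ to be a power of $\phi$. Write $F=\tau^a\gamma^b$.

Let $\bH=(\bG^\gamma)^\circ$, so that $\bH=\bG$ when $m=1$. If $m=2$, then $\bH$ is simple of type $A_1$, $B_n$, $C_n$ or $F_4$. If $m=3$, it has type $G_2$. A maximal torus of $\bH$ lies in a unique maximal torus of $\bG$, and each root of $\bG$ restricts to $\beta$, $2\beta$ or $\frac12\beta$ for some root $\beta$ of $\bH$ (see \cite[Section 8]{St}).

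Call a semisimple element $z\in\bH^\tau$ \emph{elliptic} if it lies in no proper $\tau$-stable parabolic subgroup of $\bH$. By the Borel--Tits theorem, such a $z$ centralizes no nontrivial $p$-element of $\bH^\tau$. So $\bT_0=C_\bH(z)^\circ$ is a maximal torus of $\bH$. If $m=1$ or $z$ has odd order, then no root of $\bG$ is trivial on $z$, and $\bT=C_\bG(z)^\circ$ is a maximal torus of $\bG$.

Whenever $\bT$ is a torus, it is $A$-stable, and $\bG^F=S\bT^F$. We then have the norm homomorphism
$$
\nu:\bT^F\to\bT_0^\tau,\qquad
\nu(u)=\prod_{\rho\in A/\langle F\rangle}\rho(u)=\prod_{i=0}^{a-1}\prod_{j=0}^{m-1}\tau^i\gamma^j(u).
$$

\begin{lemma}\label{crit}
Let $z$ be elliptic, with $\bT=C_\bG(z)^\circ$ a torus. If $u\in\bT^F$ and $z$ is a power of $\nu(u)$, then $u\sigma$ stabilizes no proper $F$-stable parabolic subgroup of $\bG$.
\end{lemma}

\begin{proof}
Suppose that $\bP$ is such a subgroup. With $e=|A:\langle F\rangle|$, we have $(u\sigma)^e=\nu(u)\sigma^e$ and $\sigma^e\in\langle F\rangle$. Hence $z\in\bP$. A maximal torus of $\bP$ that contains $z$ must be $\bT$. So $u\in\bP$, and $\bP$ is $A$-stable.

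The sum of the coroots of the roots of $R_u(\bP)$ is a nonzero $\gamma$-fixed cocharacter that defines $\bP$. It is a cocharacter of $\bH$. Thus $\bP\cap\bH$ is a proper $\tau$-stable parabolic subgroup of $\bH$ containing $z$, a contradiction.
\end{proof}

Let $\widetilde\bH$ be the simply connected cover of $\bH$, let $d$ be the index in $\bH^\tau$ of the image of $\widetilde\bH^\tau$, and let $q$ be the field parameter of $\bH^\tau$.

\begin{lemma}\label{ell}
Assume that $\bH^\tau$ is not of type ${}^2A_2(2)$, nor of type $A_1(q)$ with $q+1$ a power of two. Then $\bH^\tau$ contains an elliptic $r$-element for some odd prime $r\nmid md$.
\end{lemma}

\begin{proof}
As in \cite[Section 4]{GSW}, we use a prime $r$ modulo which $q$ has multiplicative order $e$, where $e$ is given below.
$$
\begin{array}{c|cccccc}
\text{type}&A_n&{}^2A_n,\ n\text{ even}&{}^2A_n,\ n\text{ odd}&B_n,C_n,{}^2D_n&D_n&{}^2B_2\\ \hline
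e&n+1&2n+2&2n&2n&2n-2&4
\end{array}
$$
$$
\begin{array}{c|cccc}
\text{type}&G_2,{}^2G_2&{}^3D_4,F_4,{}^2F_4,E_6&{}^2E_6,E_7&E_8\\ \hline
e&6&12&18&30
\end{array}
$$
The order formulas show that $r$ divides $|\bH^\tau|$ but divides neither $2md$ nor the order of a proper parabolic subgroup. Under our assumption, Zsigmondy's theorem \cite{Zs} provides $r$ unless $(q,e)=(2,6)$.

In the remaining cases $d=1$. In $G_2(2)$, take an element of order seven. In $A_5(2)$, ${}^2A_3(2)$, $B_3(2)$, $C_3(2)$ and $D_4(2)$, take an element of order nine. It is elliptic because the Levi factor of each proper parabolic subgroup embeds in a direct power of $GL_5(2)$, which has no such element.
\end{proof}

\subsection{The general case}
For any $\tau$-stable torus, the map $u\mapsto u\,\tau(u)\cdots\tau^{a-1}(u)$ has finite kernel and so is onto. Every preimage of a $\tau$-fixed point is fixed by $\tau^a$. We apply this to the preimage of $\bT_0$ in $\widetilde\bH$. Since $\widetilde\bH^{\tau^a}$ is generated by $p$-elements, its image lies in $S$. Therefore
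\begin{equation}\label{norm}
w^m\in\nu(\bT^F\cap S)\quad\text{whenever $w\in\bT_0^\tau$ is in the image of $\widetilde\bH^\tau$.}
\end{equation}

Take $z$ and $r$ from Lemma~\ref{ell}. As $r\nmid md$, (\ref{norm}) shows that $\nu(\bT^F\cap S)$ contains the Sylow $r$-subgroup of $\bT_0^\tau$. So each coset of $S$ in $\bG^F$ contains some $u\in\bT^F$ such that $z$ is the $r$-part of $\nu(u)$. Now apply Lemma~\ref{crit}.

\subsection{The remaining cases}
There are three. Note that $\nu$ is onto when $m=1$.

First let $\bG=PGL_2$, with $q+1$ a power of two. Take $\bT^\tau$ to be nonsplit. It has order $q+1\geq4$, and all its nonidentity elements are elliptic. Since $|\bG^F:S|=2$, the map $\nu$ is nontrivial on $\bT^F\cap S$. So each coset of $S$ contains some $u$ with $\nu(u)\neq1$.

Next let $\bG=PGL_3$ and $m=2$, with $q+1$ a power of two. An element $z$ of order four in $\bH^\tau=SO_3(q)$ is elliptic and has distinct eigenvalues, so $\bT$ is a torus. We may identify $\bT$ with $(\overline{\ff}_p^{\,*})^2$ so that $\gamma$ interchanges the coordinates. The surjection $\bT\to\bT_0$ given by $u\mapsto u\gamma(u)$ has connected kernel, so it is onto on $F$-fixed points by Lang's theorem. Thus $\nu$ is onto. Now $\bT_0^\tau$ is a $2$-group and $|\bG^F:S|$ is odd, so each coset of $S$ contains some $u$ with $\nu(u)=z$.

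Finally let $m=1$ and $\bG^\tau=PGU_3(2)$, so that $|\bG^F:S|=3$. For the trivial coset, let $z$ be the image of $\operatorname{diag}(1,\omega,\omega^2)\in SU_3(2)$, written in an orthonormal basis with $\omega^3=1\neq\omega$. This element is elliptic, and (\ref{norm}) applies. For a nontrivial coset, take $\bT^\tau$ to be a Singer torus. It has order three, and its nonidentity elements are elliptic. The elements of $\bT^F$ in the given coset generate $\bT^F$, so one of them has $\nu(u)\neq1$.

In each case Lemma~\ref{crit} applies. This completes the proof of Proposition~\ref{coset}.

\section{Proof of Theorems \ref{equi} and \ref{inv}}\label{sec.all}

Let $N\unlhd G$. A \emph{supplement} to $N$ is a subgroup $H$ with $HN=G$.

\begin{lemma}\label{step}
Let $N$ be a minimal normal subgroup of $G$, and let $g\in G$. There are $x\in Ng$ and a prime $p$ such that every proper supplement to $N$ containing $x$ has index divisible by $p$.
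\end{lemma}

\begin{proof}
If $N$ is an abelian $p$-group, any $x$ will do. Otherwise write $N=S_1\times\cdots\times S_t$, and let $k$ be the length of the $\langle g\rangle$-orbit of $S_1$. For $s\in S_1$, the element $(sg)^k$ acts on $S_1$ as $sg^k$ does. By Proposition~\ref{coset}, we may choose $x=sg$ so that $x^k$ is $p$-generating on $S_1$.

Let $H$ be a supplement of index prime to $p$ that contains $x$. Then $H\cap S_1$ is $x^k$-invariant and has index prime to $p$ in $S_1$, so $S_1\leq H$. As $H$ permutes the $S_i$ transitively, $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
Let $N$ be a minimal normal subgroup. By induction, $G/N$ is generated invariably by a solvable subgroup $R_0/N$ and an element $Ng$. Take $x$ and $p$ from Lemma~\ref{step}, and let $P$ be a Sylow $p$-subgroup of $N$.

By the Frattini argument, we may choose $R_1\leq N_{R_0}(P)$ minimal subject to $R_1N=R_0$. Then $R_1\cap N\leq\Phi(R_1)$, so $R=PR_1$ is solvable. For every $h\in G$, the group $\langle R^h,x\rangle$ is a supplement to $N$ of index prime to $p$. It is therefore equal to $G$.
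\end{proof}

Let $\mu$ be the M\"obius function of the subgroup lattice. For $x\in G$, put
$$
P_x(G,N,s)=\sum_{x\in H,\ HN=G}\mu(H,G)\,|G:H|^{-s},
$$
and $P_x(G,s)=P_x(G,G,s)$. A coset $Hg$ is fixed by $x$ exactly when $x\in H$, and the cosets containing $Hg$ correspond to the subgroups containing $H$. So Hall's formula for the Euler characteristic gives
\begin{equation}\label{euler}
\rec(\Delta(\cg^x))=-P_x(G,-1).
\end{equation}
We also have
\begin{equation}\label{factor}
P_x(G,s)=P_{Nx}(G/N,s)\,P_x(G,N,s).
\end{equation}
For $x=1$ both formulas are in \cite{Br}, and the proof of (\ref{factor}) is the same in general. If $s$ is a positive integer, M\"obius inversion shows that $P_x(G,s)$ is the probability that $x$ and $s$ random elements generate $G$. It also shows that $P_x(G,N,s)$ is the same probability, conditioned on any values of the random elements modulo $N$ that generate $G/N$ with $Nx$. Two finite Dirichlet series that agree at all positive integers are equal.

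\begin{proof}[Proof of Theorem~\ref{equi}]
Let $N$ be a minimal normal subgroup. By induction there is some $g$ with $P_{Ng}(G/N,-1)\neq0$. For $x$ and $p$ as in Lemma~\ref{step}, we have $P_x(G,N,-1)\equiv1\pmod p$. The first claim follows from (\ref{euler}) and (\ref{factor}), and the second from the Hopf trace formula.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec.main}

From now on $x=1$, and we omit the subscript. By (\ref{euler}) and (\ref{factor}), it is enough to show that $P(G,N,-1)\neq0$ whenever $N$ is a minimal normal subgroup of $G$ that is abelian or satisfies one of (a), (b), (c). If $N$ is an abelian $p$-group, then $P(G,N,-1)\equiv1\pmod p$. So we assume that $N$ is nonabelian.

\subsection{M\"obius functions and marks}
We need three facts about $\mu$.
\begin{itemize}
\item If $\mu(H,G)\neq0$, then $H$ is an intersection of maximal subgroups \cite{Ha}.
\item If $Z\leq K<G$, then $\sum_{H\cap K=Z}\mu(H,G)=0$. This is Weisner's theorem \cite[Corollary 3.9.3]{Sta}.
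\item If $HG'=G$, then $m_H:=\mu(H,G)/|N_G(H):H|$ is an integer \cite[Theorem 4.5]{HIO}.
\end{itemize}
The last fact applies to every supplement to $N$, since $N\leq G'$. Writing $\sum_{[H]}$ for a sum over the conjugacy classes of supplements, we have
$$
P(G,N,1-k)=\sum_{[H]}m_H\,|G:H|^k .
$$

The \emph{mark} at $Q\leq G$ of a virtual $G$-set $E=\sum a_H[G/H]$ is $\sum a_H|(G/H)^Q|$. If $H$ is maximal up to conjugacy subject to $a_H\neq0$, then the mark at $H$ is $a_H|N_G(H):H|$, which is nonzero. The mark of $\sum_{[K]}m_K[G/K]$ at a supplement $H$ is $\sum_{K\geq H}\mu(K,G)$. This is $1$ if $H=G$ and $0$ otherwise.

\subsection{Reduction to almost simple groups}
Write $N=S_1\times\cdots\times S_t$ and $S=S_1$. Let $G_1=N_G(S)$, and let $X$ be the almost simple group that $G_1$ induces on $S$. The next result is a congruence form of a formula of Jim\'enez-Seral \cite{JS} for monolithic groups.

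\begin{proposition}\label{red}
We have $P(G,N,-1)\equiv P(X,S,1-2t)\pmod{|S|^{2\lceil t/2\rceil}}$.
\end{proposition}

\begin{proof}
For a supplement $H$ to $N$, let $H^*$ be the image of $H\cap G_1$ in $X$. It is a supplement to $S$.

For a supplement $Y$ to $S$ in $X$, let $\Omega_Y$ be the $G$-set of $G_1$-equivariant maps $G\to X/Y$. This is a product of $t$ copies of $X/Y$, on which $N$ is transitive. So $\Omega_Y$ is the coset space of a supplement to $N$ of index $|X:Y|^t$. If $H$ is a supplement to $N$, then $G=G_1H$, and so $|\Omega_Y^H|=|(X/Y)^{H^*}|$.

Now write
$$
\sum_{[H]}m_H[G/H]-\sum_{[Y]}m_Y[\Omega_Y]=\sum_{[H]}a_H[G/H],
$$
with integers $a_H$. The mark of the left side at a supplement $H$ is zero unless $H<G$ and $H^*=X$.

Suppose that $H$ is maximal subject to $a_H\neq0$. Then $H<G$ and $H^*=X$. Both $H\cap S$ and the projection of $H\cap N$ to $S$ are $X$-invariant, and $S\not\leq H$. Hence $H\cap N$ is trivial, or is a subdirect product that contains no $S_i$. In either case $H\cap N\cong S^u$ with $u\leq t/2$.

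It follows that $|S|^{\lceil t/2\rceil}$ divides $|G:H|$ whenever $a_H\neq0$. Finally,
$$
P(G,N,-1)-P(X,S,1-2t)=\sum_{[H]}a_H|G:H|^2.\qedhere
$$
\end{proof}

\subsection{Long chief factors}
We use the following consequence of the $p$-adic Subspace Theorem.

\begin{theorem}[Evertse {\cite[Theorem 2]{Ev}}]
Fix a finite set $\Pi$ of primes, $p\in\Pi$, $h\geq1$ and $\epsilon>0$. There is a constant $C>0$ such that
$$
|x_1+\cdots+x_h|_p\geq C\,\max_i|x_i|_p\,\bigl(\max_i|x_i|\bigr)^{-\epsilon}
$$
for all nonzero integers $x_i$ that are composed of primes in $\Pi$ and have no vanishing nonempty subsum. Here $|\cdot|_p$ is the $p$-adic absolute value.
\end{theorem}

Fix $X$ and a prime $p$ dividing $|S|$. Write $P(X,S,1-2t)=\sum_n b_nn^{2t}$, where $n$ runs over certain divisors of $|S|$, the $b_n$ are nonzero integers independent of $t$, and $b_1=1$. When $t$ is large, no subsum vanishes. Choose $\epsilon$ with $|S|^{2\epsilon}<p$. The theorem then shows that $p^t\nmid P(X,S,1-2t)$ for all large $t$.

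There are finitely many possibilities for $X$. So Proposition~\ref{red} gives the integer $t_0(S)$ required in (c).

\subsection{The building}
Now let $S$ have Lie type in characteristic $p$. We regard $L_2(4)$ as $L_2(5)$ and $L_3(2)$ as $L_2(7)$. Let $U$ be a Sylow $p$-subgroup of $S$, and let $c$ be the chamber of the building that $U$ fixes.

Let $I$ be the set of simple reflections in the Weyl group of $S$. For $s\in I$, each chamber is $s$-adjacent to $q_s$ others, and $q_s$ is a power of $p$. For $J\subseteq I$, put $q_J=\prod_{s\in J}q_s$, and let $U_J$ be the unipotent radical of the standard parabolic subgroup $P_J$. The orbit of $c$ under $P_J$ is the \emph{$J$-residue} of $c$, and $U_J$ fixes it pointwise.

The group $X$ permutes $I$, and $q_s$ is constant on each orbit. Let $\overline I$ be the set of orbits, let $g\leq3$ be the largest size of an orbit, and let $q_*$ be the product of the $q_s$ over a set of orbit representatives. Our conventions ensure that $q_*\geq4$ and $|U|\geq8$ if $p=2$. Write $n_p$ for the $p$-part of an integer $n$, and put
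$$
k=2t,\qquad M=q_*\,g_p\,k_p .
$$
We will determine $P(X,S,1-k)$ modulo $pM$.

For $Q\leq U$, let $J(Q)$ be the smallest set $J$ such that every chamber fixed by $Q$ lies in the $J$-residue of $c$. A vertex fixed by $Q$ lies in a fixed chamber, since the number of chambers containing it is prime to $p$. So if $s\notin J(Q)$, then $Q$ fixes exactly one vertex of type $s$.

\begin{lemma}\label{index}
If $Q\leq U$, then $|U:Q|\geq q_{J(Q)}$, with equality only if $Q\geq U_{J(Q)}$. Moreover, $U_J$ is the only $S$-conjugate of $U_J$ contained in $U$.
\end{lemma}

\begin{proof}
Suppose that $J\subsetneq J(Q)$, and that $R\leq U$ contains $Q$ and $U_J$ and satisfies $|U:R|\geq q_J$. We may start with $J=\emptyset$ and $R=U$.

Among the $Q$-fixed chambers outside the $J$-residue of $c$, choose $d$ nearest to $c$. Every minimal gallery from $c$ to $d$ is fixed by $Q$. So $d$ is $s$-adjacent to a chamber $d'$ of the $J$-residue, for some $s\in J(Q)\setminus J$.

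The group $U_J$ is transitive on the $q_s$ chambers $s$-adjacent to $d'$. Indeed, after conjugating in $P_J$ we may assume that $d'=c$, and $U_J$ contains the root subgroup belonging to $s$. Hence the stabilizer of $d$ in $R$ has index at least $q_s$ in $R$. It contains $Q$ and $U_{J\cup\{s\}}$. Repeating this step until $J=J(Q)$ proves the first claim.

The same argument shows that $U_J$ fixes no chamber outside the $J$-residue of $c$. If $U_J^x\leq U$ with $x\in S$, then $c$ lies in the residue fixed by $U_J^x$. So $P_J^x=P_J$, and $U_J^x=U_J$.
\end{proof}

\subsection{Subgroups of index divisible by $p$}
We write $\sum'_{[Y]}$ for a sum over the classes of supplements to $S$ in $X$ that have index divisible by $p$. Let $\widehat U$ be a Sylow $p$-subgroup of $X$ containing $U$. It fixes $c$.

\begin{lemma}\label{marks}
Let $Q_1,\ldots,Q_h\leq\widehat U$, and put $f(Y)=\prod_i|(X/Y)^{Q_i}|$. Assume that one of the following holds:
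\begin{enumerate}
\item some orbit in $\overline I$ is disjoint from every $J(Q_i\cap U)$;
\item there are disjoint sets $J,J'\subseteq I$ with $U_J\leq Q_1$ and $U_{J'}\leq Q_2$.
\end{enumerate}
Then $\sum'_{[Y]}m_Yf(Y)=0$.
\end{lemma}

\begin{proof}
Assume (2), and let $Y$ be a supplement with $f(Y)\neq0$. Then $Y$ contains $X$-conjugates of $U_J$ and $U_{J'}$. As $X=SY$, it also contains $S$-conjugates of them. We may assume that $Y\cap U$ is a Sylow subgroup of $Y\cap S$. By Lemma~\ref{index}, $Y$ then contains $U_J$ and $U_{J'}$. These two groups generate $U$, since no root lies in the span of both $J$ and $J'$. So $p\nmid|X:Y|$, and every term of the sum is zero.

Now assume (1). Let $\Sigma$ be the set of simplices whose type is the given orbit. Then $X$ acts transitively on $\Sigma$. Each conjugate of $Q_i\cap U$ fixes exactly one member of $\Sigma$, and hence so does each conjugate of $Q_i$.

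Let $Y\leq X$ satisfy $f(Y)\neq0$. A Sylow $p$-subgroup of $Y\cap S$ contains a conjugate of $Q_1\cap U$, so it fixes exactly one $\sigma\in\Sigma$. By the Frattini argument, $Y=(Y\cap S)Y_\sigma$. Hence $Y_\sigma S=YS$, and the $Y$-orbit $O$ of $\sigma$ has size prime to $p$. Every conjugate of $Q_i$ inside $Y$ therefore has its unique fixed point in $O$. It follows that $f(Y_\rho)=f(Y)$ for $\rho\in O$, while $f(Y_\rho)=0$ for $\rho\in\Sigma\setminus O$.

Define $\varphi(Y)=f(Y)/|X:Y|$ if $Y$ is a supplement of index divisible by $p$, and $\varphi(Y)=0$ otherwise. We have shown that $\varphi(Y)=\sum_{\rho\in\Sigma}\varphi(Y\cap X_\rho)$ when $f(Y)\neq0$. Both sides vanish when $f(Y)=0$. Thus
$$
{\sum_{[Y]}}'m_Yf(Y)=\sum_{Y\leq X}\mu(Y,X)\varphi(Y)
=\sum_{\rho\in\Sigma}\ \sum_{Z\leq X_\rho}\varphi(Z)\sum_{Y\cap X_\rho=Z}\mu(Y,X),
$$
which is zero by Weisner's theorem.
\end{proof}

\begin{lemma}\label{error}
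The integer $\sum'_{[Y]}m_Y|X:Y|^k$ is divisible by $pM$.
\end{lemma}

\begin{proof}
Let $C$ be a cyclic group of order $k_p$ that permutes $k$ coordinates semiregularly. The $p$-group $W=\widehat U^k\rtimes C$ acts on each set $(X/Y)^k$. Put $E=\sum'_{[Y]}m_Y[(X/Y)^k]$. It suffices to show that $E$ has mark zero at every $Q\leq W$ with $|W:Q|\leq M$. For then $E$ is an integer combination of orbits whose sizes are divisible by $pM$.

Let $p^j$ be the order of the image of $Q$ in $C$. Choose one coordinate from each of the $h=k/p^j$ orbits of $Q$ on coordinates. Let $Q_1,\ldots,Q_h$ be the projections of $Q\cap\widehat U^k$ to these coordinates. The mark of $E$ at $Q$ is the sum in Lemma~\ref{marks}. Put $J_i=J(Q_i\cap U)$. We may assume that every orbit in $\overline I$ meets some $J_i$, as otherwise (1) holds.

Let $B=\prod_i|\widehat U:Q_i|$. We claim that $B\geq q_*g_p$, and that equality forces the $J_i$ to be pairwise disjoint with $|U:Q_i\cap U|=q_{J_i}$. By Lemma~\ref{index},
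$$
B=\prod_i|\widehat U:Q_iU|\cdot\prod_i|U:Q_i\cap U|\geq\prod_i|\widehat U:Q_iU|\cdot\prod_iq_{J_i},
$$
and $\prod_iq_{J_i}\geq q_*$. This proves the claim if $g_p=1$ or if some $Q_iU\neq\widehat U$. Otherwise $g=p$, and each $Q_i$ has the same orbits on $I$ as $X$. Since $Q_i$ fixes $c$ and normalizes $Q_i\cap U$, the set $J_i$ is a union of these orbits. So the $J_i$ cover $I$, and $\prod_iq_{J_i}\geq q_I\geq pq_*$. The claim holds in this case too.

Projections to coordinates in the same $Q$-orbit are conjugate in $\widehat U$. Therefore
$$
q_*g_pk_p=M\geq|W:Q|\geq\frac{k_p}{p^j}\,B^{p^j}.
$$
We have $B\geq p$, and $B\geq4$ if $p=2$, so $B^{p^j-1}>p^j$ when $j\geq1$. Hence $j=0$ and $B=q_*g_p$. Now $h=k\geq2$, and the equality cases of the claim and of Lemma~\ref{index} show that (2) holds.
\end{proof}

\subsection{Parabolic subgroups}
Let $Y$ be a supplement to $S$ with $U\leq Y$ and $\mu(Y,X)\neq0$. By Lemma~\ref{tits}, each maximal subgroup of $X$ above $Y$ is the normalizer of a parabolic subgroup whose type is $X$-stable. It therefore contains the chamber stabilizer $X_c$. Hence $Y\geq X_c$.

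The subgroups containing $X_c$ are the stabilizers of the faces of $c$ whose type is a union of orbits. They are self-normalizing and pairwise nonconjugate, and they form a Boolean lattice. So the supplements of index prime to $p$ contribute
$$
D=\sum_{K\subseteq\overline I}(-1)^{|K|}\,n_K^{\,k}
$$
to $P(X,S,1-k)$, where $n_K$ is the number of simplices of type $\bigcup K$.

\begin{lemma}\label{par}
Assume that $S\not\cong\Omega^+_{2n}(2)$ for $n\geq3$, or that $g\neq2$. Then
$$
D\equiv(-1)^{|\overline I|}\,q_*\,g\,k\,(k-1)^a(2k-1)^b\pmod{pM},
$$
where $a,b\geq0$ and $a+b=|\overline I|-1$. If $g=1$, then $b=0$.
\end{lemma}

\begin{proof}
For $w$ in the Weyl group, let $q_w$ be the product of the $q_s$ over a reduced word for $w$. By the Bruhat decomposition, $n_K$ is the sum of $q_w$ over all $w$ whose right descents lie in $\bigcup K$.

Call a tuple $(w_1,\ldots,w_k)$ \emph{admissible} if every orbit in $\overline I$ contains a right descent of some $w_i$. Its \emph{weight} is $\prod_iq_{w_i}$. By inclusion and exclusion, $(-1)^{|\overline I|}D$ is the total weight of the admissible tuples. Each weight is a power of $p$ and is at least $q_*$.

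We first count the tuples of weight $q_*$. Their reduced words together use exactly one letter from each orbit, and the letters in each $w_i$ commute. So such a tuple is a choice of one node from each orbit, together with a colouring of the chosen nodes by $k$ colours in which adjacent nodes have different colours.

The orbits form a tree. Make the choices outward from an orbit $o$ of smallest size, for which there are $|o|k$ possibilities. An orbit of size one that follows an orbit of size one allows $k-1$ possibilities. An orbit of size $g>1$ that follows an orbit of size one allows $g(k-1)$. An orbit of size two that follows an orbit of size two allows $2k-1$. Inspection of the diagrams shows that no other case occurs, and that the factor $g$ appears exactly once when $g>1$. So the count is $gk(k-1)^a(2k-1)^b$.

It remains to show that the tuples of larger weight contribute a multiple of $pM$. Let $\gamma$ be a diagram symmetry of order $g_p$ induced by $X$, and let $C$ be as in Lemma~\ref{error}. The group $\langle\gamma\rangle\times C$ has order $g_pk_p$. It permutes the admissible tuples and preserves weights, with $\gamma$ acting on all entries at once. So it is enough to show that a tuple with stabilizer $T$ and weight greater than $q_*$ has weight at least $p|T|q_*$.

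This is clear if $T=1$. In general, let $p^j$ be the order of the image of $T$ in $C$, and keep one entry from each orbit of positions. The descents of these entries still meet every orbit in $\overline I$. If $v$ is their weight, then the whole tuple has weight $v^{p^j}$.

Suppose that $T\neq1$ and $T\cap\langle\gamma\rangle=1$. Then $|T|=p^j$ with $j\geq1$, and $v^{p^j}\geq q_*^{p^j}\geq p^{j+1}q_*$. Here we use that $q_*\geq4$ if $p=2$.

Suppose instead that $1\neq\gamma\in T$, so that $|T|=p^{j+1}$. Every entry is fixed by $\gamma$, so the descents cover $I$, and $v\geq q_I$. We have $q_I\geq p^2q_*$ unless all $q_s=p$ and $|I|-|\overline I|=1$. That exception requires $p=g=2$ and $S$ to be $L_3(2)$ or $\Omega^+_{2n}(2)$ with $n\geq3$, and these are excluded. Hence $v^{p^j}\geq p^jv\geq p^{j+2}q_*$.
\end{proof}

\subsection{Completing the proof}
Assume (a) or (b). Then $p\nmid(k-1)^a(2k-1)^b$, since $a=b=0$ in rank one. By Lemmas~\ref{error} and \ref{par}, the $p$-part of $P(X,S,1-2t)$ is exactly $M$.

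Now $q_*g_p\leq|U|$. Also $k_p<|U|^{2\lceil t/2\rceil-1}$, because $|U|\geq3$, and $|U|\geq8$ if $p=2$. Hence $M<|U|^{2\lceil t/2\rceil}$. By Proposition~\ref{red}, the $p$-part of $P(G,N,-1)$ is also $M$. In particular $P(G,N,-1)\neq0$, and Theorem~\ref{main} is proved.

\section{Final comments}\label{sec.final}

When $X$ acts trivially on the diagram, the proof needs only that $p\nmid2t-1$, and it includes $\Omega^+_{2n}(2)$. Taking $t=1$, we recover the theorem of \cite{P2} and extend it to the exceptional groups. As a check, $P(A_5,-1)=-1560$. This is congruent to $-10$ modulo $25$, as Lemmas~\ref{error} and \ref{par} predict for $L_2(5)$.

A group with $\rec(\Delta\cg)=0$ must have a chief factor $S^t$ with $t<t_0(S)$, where $S$ is alternating, sporadic, of the form $\Omega^+_{2n}(2)$, or of rank at least two in an odd characteristic that divides $(2t-1)(4t-1)$. Our bound $t_0(S)$ is ineffective. By Proposition~\ref{red}, Brown's question would be settled in full by showing that $|S|^{2\lceil t/2\rceil}$ never divides $P(X,S,1-2t)$.

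Theorem~\ref{inv} extends to profinite groups. The pairs that it provides in the finite quotients form an inverse system of nonempty finite sets. So every profinite group is topologically generated invariably by a prosolvable subgroup and a single element.

\end{document}
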